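\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The sharp $L^p$ range for the Navier-Stokes-Korteweg system]{The sharp $L^p$ range for global estimates and analyticity in the compressible Navier-Stokes system with capillarity}
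\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small perturbations of a stable constant state for the isothermal Navier-Stokes-Korteweg system in $\R^d$, $d\ge2$. Charve, Danchin and Xu obtained global Gevrey analytic solutions when the high frequencies of the data lie in a critical $L^p$ Besov space with $p\le\min(4,2d/(d-2))$. First, using the momentum as unknown, we construct such solutions for all $2\le p<8d/(d-1)$, and for a larger family of low frequency spaces. Second, we show that the accompanying global estimate fails for every $p\ge 8d/(d-1)$, endpoint included: arbitrarily small smooth data produce density fluctuations that are arbitrarily large in $L^2$ in time.

The proofs use norms that are summed over space-time cells whose width is the distance that sound travels before it is damped. The counterexample is a shear flow that radiates a focusing sound wave.
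\end{abstract}

\maketitle

\section{Introduction}

Diffuse interface models treat a liquid and its vapour as one compressible fluid whose density changes quickly across a thin layer. Surface tension then appears as a stress that depends on the density gradient. In the isothermal case, the equations derived by Dunn and Serrin \cite{DS} form the \emph{Navier-Stokes-Korteweg system}
\begin{equation}\label{NSK}
\left\{\begin{array}{l}
\partial_t\varrho+\div(\varrho u)=0,\\[1ex]
\partial_t(\varrho u)+\div(\varrho u\otimes u)-\div\bigl(2\mu(\varrho)D(u)\bigr)-\nabla\bigl(\lambda(\varrho)\div u\bigr)+\nabla P(\varrho)=\div\mathcal K,
\end{array}\right.
\end{equation}
where $D(u)$ is the symmetric part of $\nabla u$ and
$$\mathcal K=\Bigl(\varrho\div(\kappa(\varrho)\nabla\varrho)+\tfrac12\bigl(\kappa(\varrho)-\varrho\kappa'(\varrho)\bigr)|\nabla\varrho|^2\Bigr){\rm Id}-\kappa(\varrho)\nabla\varrho\otimes\nabla\varrho.$$
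We work in $\R^d$, $d\ge2$, near a state $(\bar\varrho,0)$ at which $\mu$, $2\mu+\lambda$, $\kappa$ and $P'$ are positive. The functions $\mu,\lambda,\kappa,P$ are real analytic near $\bar\varrho$. After rescaling, we may and do suppose that
$$\bar\varrho=P'(1)=2\mu(1)+\lambda(1)=1.$$
We put $a\triangleq\varrho-1$ and $m\triangleq\varrho u$, and denote by $\Lambda_1$ the multiplier with symbol $\sum_i|\xi_i|$. The superscripts $\ell$ and $h$ refer to low and high frequencies (see the appendix).

Global solutions with critical regularity were first built by Danchin and Desjardins \cite{DD} in $L^2$ type spaces. Charve, Danchin and Xu then proved the following result.

\begin{thm}[\cite{CDX}]\label{thm:CDX}
Let $2\le p\le\min(4,2d/(d-2))$, with $p\ne4$ if $d=2$. Assume that, for a suitable threshold between low and high frequencies,
\begin{equation}\label{Xp0}
\cX_{p,0}\triangleq\|(a_0,u_0)\|^\ell_{\dot B^{\frac d2-1}_{2,1}}+\|(\nabla a_0,u_0)\|^h_{\dot B^{\frac dp-1}_{p,1}}
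\end{equation}
is small. Then \eqref{NSK} has a unique global solution with
$$\|(a,u)\|^\ell_{\wt L^\infty(\dot B^{\frac d2-1}_{2,1})\cap L^1(\dot B^{\frac d2+1}_{2,1})}+\|(\nabla a,u)\|^h_{\wt L^\infty(\dot B^{\frac dp-1}_{p,1})\cap L^1(\dot B^{\frac dp+1}_{p,1})}\le C\cX_{p,0},$$
and $e^{\sqrt{c_0t}\Lambda_1}(a,u)$ obeys the same bound for some $c_0>0$.
\end{thm}

For the incompressible Navier-Stokes equations, every finite $p$ is allowed. The restriction in Theorem \ref{thm:CDX} is due to sound waves, which dominate at low frequencies and are badly behaved in $L^p$. Song and Xu \cite{SX} obtained $L^p$ results at all frequencies when $P'(\bar\varrho)=0$, a case with no sound waves. Fujii and Li \cite{FL} worked in two-dimensional Fourier-Besov spaces, on which the wave group is bounded. For special coefficients, Haspot \cite{H2} reached $bmo^{-1}$ locally in time, while his global result uses $L^2$ type spaces.

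The same obstacle is met for $\kappa=0$, where the range of Theorem \ref{thm:CDX} goes back to \cite{CD,CMZ,H1}. For that system, Guo, Song and Yang \cite{GSY} recently reached $p<6$ in dimension three. R.~Chen and Guo \cite{CG} then used local smoothing estimates for the wave equation to reach
$$p<\min\Bigl(2d,\frac{6d}{d-1}\Bigr)\cdotp$$
They take the low frequencies of $(a_0,m_0)$ in $\dot B^\sigma_{q,1}$, with $2\le q\le p\le 2q$, $q<\frac{3d}{d-1}$ and $\sigma<\frac{3d}{2q}-\frac{d+1}2$. This is the closest work to ours.

\medbreak
We shall see that the threshold for \eqref{NSK} is
$$p_*\triangleq\frac{8d}{d-1},$$
that is, $16$ in dimension two and $12$ in dimension three. Let $E_p$ be the space of pairs $(a,m)$ whose dyadic blocks are continuous from $\R_+$ to $L^p$, and such that
$$\|(a,m)\|_{E_p}\triangleq\|(a,m)\|^\ell_{\wt L^\infty(\dot B^{\frac dp-\frac12}_{p,1})\cap L^1(\dot B^{\frac dp+\frac32}_{p,1})}+\|(\nabla a,m)\|^h_{\wt L^\infty(\dot B^{\frac dp-1}_{p,1})\cap L^1(\dot B^{\frac dp+1}_{p,1})}<\infty.$$

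\begin{thm}\label{thm:main}
Let $d\ge2$ and $2\le p<p_*$. Let $(q,\sigma)$ satisfy
\begin{equation}\label{qsigma}
2\le q\le p,\qquad \sigma\le\frac dq-1,\qquad \sigma<\frac{2d}q-\frac{d+1}2\cdotp
\end{equation}
There are positive constants $\eta,c,C$ such that, if
$$\cX_0\triangleq\|(a_0,m_0)\|^\ell_{\dot B^\sigma_{q,1}}+\|(\nabla a_0,m_0)\|^h_{\dot B^{\frac dp-1}_{p,1}}\le\eta,$$
then \eqref{NSK} has a unique solution $(a,m)\in E_p$ with data $(a_0,m_0)$. It satisfies
\begin{gather}
\sup_{x\in\R^d}\|(a,\nabla a,m)(\cdot,x)\|_{L^2(\R_+)}\le C\cX_0,\label{L2bound}\\
\|(a,m)\|_{E_p}+\|e^{\sqrt t\Lambda_1}(a,m)\|_{E_p}\le C\cX_0.\label{Gevrey}
\end{gather}
For each $t>0$, it extends holomorphically to the strip $|{\rm Im}\,x|<c\sqrt{t\log(1/\cX_0)}$.
\end{thm}

\begin{rem}
Condition \eqref{qsigma} allows $(q,\sigma)=(2,\frac d2-1)$ for every $p$, as well as all the pairs of \cite{CG}. We prescribe $m_0$ because the product $\varrho_0u_0$ need not be defined when $p>2d$. Under the very hypothesis \eqref{Xp0} on $u_0$, the conclusion holds for $p<\min(2d,\frac{8d}{d+1})$ (Corollary \ref{cor:u}), which contains the range of Theorem \ref{thm:CDX}. The high frequency part of $E_p$ is that of Theorem \ref{thm:CDX}. Its low frequency part is weaker, and is complemented by \eqref{L2bound}.
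\end{rem}

The estimates of \cite{CDX,CG,DD,GSY} all control $a$ in $L^2(\R_+;L^\infty)$, and therefore contain the bound \eqref{L2bound} for $a$. Our second result shows that no such estimate holds if $p\ge p_*$, whatever is assumed of the low frequencies of the data.

\begin{thm}\label{thm:sharp}
Let $d\ge2$ and $p_*\le p<\infty$. There are divergence free Schwartz vector fields $u_0^N$, with spectrum in $\{4\le|\xi|\le16\}$, such that \eqref{NSK} with data $(1,u_0^N)$ has a unique solution $(a^N,m^N)\in E_p$, and
$$\|u_0^N\|_{\dot B^{\frac dp-1}_{p,1}}\to0,\qquad\int_0^\infty|a^N(t,0)|^2\,dt\to\infty\qquad\hbox{as }N\to\infty.$$
\end{thm}

Thus Theorem \ref{thm:main} holds exactly for $p<p_*$. What fails beyond is the estimate \eqref{L2bound}. We do not know whether all small data still give global solutions when $p\ge p_*$.

The value of $p_*$ can be guessed as follows. An oscillating flow of amplitude $A$ that fills a ball of radius $R$ has $L^p$ norm $AR^{d/p}$. Through the term $\div(u\otimes u)$, as in Lighthill's theory \cite{L}, it can emit sound of wavelength $\sqrt R$ and amplitude $A^2R^{-1/2}$. This sound survives long enough to reach the centre, where focusing amplifies it by $R^{(d-1)/4}$ during a time $R$. Its $L^2$ norm in time is then $A^2R^{(d-1)/4}$, which matches $(AR^{d/p})^2$ when $p=p_*$.

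Several of our tools come from earlier work. The momentum formulation is used in \cite{SX,GSY,CG}, and local smoothing, which we need only if $d=2$, was brought into this problem in \cite{CG}. Summing over cubes whose size depends on the frequency is borrowed from Marzuola, Metcalfe and Tataru \cite{MMT}, and integrating in time before comparing positions is in the spirit of Koch and Tataru \cite{KoT}. We get analyticity by complex translations, after Gruji\'c and Kukavica \cite{GK}. Logarithmic gains in the radius appear in \cite{HS} for incompressible flows. Norm inflation by transfer from high to low frequencies goes back to Bourgain and Pavlovi\'c \cite{BP}.

\medbreak
Section \ref{sec:pos} contains the proof of Theorem \ref{thm:main} and two corollaries. Theorem \ref{thm:sharp} is proved in Section \ref{sec:neg}. The appendix fixes the notation for Besov spaces and states the wave estimates that we quote.

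We write $A\lesssim B$ for $A\le CB$, with $C$ depending only on the fixed exponents and on the system. We set $\jp x=(1+|x|^2)^{1/2}$, $D=-i\nabla$ and $\Lambda=|D|$. Convolutions and spectra refer to the space variable, and $L^\gamma L^b$ means $L^\gamma_t(L^b_x)$.

\section{The $L^p$ framework for $p<p_*$}\label{sec:pos}

We shall use the contraction principle. We first put the system in divergence form and bound its linear part pointwise. Then we introduce the functional spaces, and prove product and linear estimates in them.

\subsection{Reformulation of System \eqref{NSK}}
Let $V\triangleq(a,m)$, $Z\triangleq(a,\nabla a,m)$, $\bar\mu\triangleq\mu(1)$ and $\bar\kappa\triangleq\kappa(1)$. We have
$$\mu(\varrho)\partial_i\frac m\varrho=\partial_i\Bigl(\frac{\mu(\varrho)}\varrho m\Bigr)-\frac{\mu'(\varrho)}\varrho\,m\,\partial_ia,\qquad \varrho\div(\kappa\nabla\varrho)=\div(\varrho\kappa\nabla a)-\kappa|\nabla a|^2,$$
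and the first identity also holds with $\lambda$. Hence \eqref{NSK} reads
\begin{equation}\label{sys}
\left\{\begin{array}{l}\partial_ta+\div m=0,\\[1ex]
\partial_tm-\bar\mu\Delta m-(1-\bar\mu)\nabla\div m+\nabla a-\bar\kappa\nabla\Delta a=\div\cH(V),\end{array}\right.
\end{equation}
where each entry of the matrix $\cH(V)$ is a finite sum of terms
\begin{equation}\label{terms}
G(a)Z_\alpha Z_\beta\qquad\hbox{and}\qquad\partial_i\bigl(G(a)\,aZ_\alpha\bigr),
\end{equation}
with $G$ analytic near $0$. Note that $\cH(0,m)=-m\otimes m$.

\subsection{The linearized system}
Let $U(t)$ be the semigroup of the linear part of \eqref{sys}. For $z\in\C^d$ and $t\ge\tau\ge0$, we set
$$U_z(t,\tau)\triangleq e^{i(\sqrt t-\sqrt\tau)z\cdot D}U(t-\tau),\qquad \cD_zh(t)\triangleq\int_0^tU_z(t,\tau)(0,\div h(\tau))\,d\tau.$$
These operators govern $V(t,x+\sqrt t\,z)$. For $j\in\Z$, put
$$w_j\triangleq\max(1,2^j),\qquad\Pi_jV\triangleq(w_j\ddj a,\ddj m),\qquad K_j(x)\triangleq2^{jd}\jp{2^jx}^{-4d}.$$
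We have $K_j*K_j\lesssim K_j$. If the spectrum of $f$ lies in $\{|\xi|\lesssim2^j\}$, then $|f|+2^{-j}|\nabla f|\lesssim K_j*|f|$.

\begin{lem}\label{lem:point}
There are $c,C>0$ such that, for all $j\in\Z$, $z\in\C^d$ and $t\ge\tau\ge0$,
$$|\Pi_jU_z(t,\tau)V|\le Ce^{C|z|^2}e^{-c4^j(t-\tau)}K_j*\Bigl(|\Pi_jV|+1_{j\le0}\sum_\pm|e^{\pm i(t-\tau)\Lambda}\Pi_jV|\Bigr).$$
\end{lem}

We call the two terms on the right the \emph{heat part} and the \emph{wave part}.

\begin{proof}
Under $U(t)$, the divergence free part of $\widehat m$ is multiplied by $e^{-\bar\mu t|\xi|^2}$. The pair $\bigl((1+\bar\kappa|\xi|^2)^{1/2}\widehat a,\ i\xi\cdot\widehat m/|\xi|\bigr)$ is multiplied by $e^{-tB}$, where
$$B=\begin{pmatrix}0&g\\-g&|\xi|^2\end{pmatrix},\qquad g=|\xi|(1+\bar\kappa|\xi|^2)^{1/2}.$$
By \cite[Lemma 2.1]{CDX}, we have $|e^{-tB}|\le Ce^{-ct|\xi|^2}$. We claim that, for $|\xi|\approx2^j$, the symbol taking $\Pi_jV$ to $\Pi_jU(t)V$ equals $M^0+\sum_\pm e^{\pm it|\xi|}M^\pm$, with $M^\pm=0$ if $j>0$ and
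\begin{equation}\label{symb}
|\partial^\alpha_\xi(M^0,M^\pm)|\le C_\alpha2^{-j|\alpha|}e^{-c4^jt}.
\end{equation}
For small $|\xi|$, the eigenvalues of $B$ are $\frac12|\xi|^2\pm i\Omega(|\xi|)$, where
\begin{equation}\label{Omega}
\Omega(\nu)=\nu\bigl(1+(\bar\kappa-\tfrac14)\nu^2\bigr)^{1/2}=\nu+O(\nu^3).
\end{equation}
The spectral projections are smooth functions of $|\xi|$, since $B/|\xi|$ has simple eigenvalues at $|\xi|=0$. This gives the claim for $j$ below some $j_1\le0$. For $j\ge j_1$, we have $|\partial^\alpha B|\lesssim4^j2^{-j|\alpha|}$. Differentiating $e^{-tB}$ by Duhamel's formula then gives \eqref{symb} with $M^\pm=0$.

Finally, $\sqrt t-\sqrt\tau\le\sqrt{t-\tau}$, and $|z|2^j\sqrt{t-\tau}\le\epsilon4^j(t-\tau)+|z|^2/(4\epsilon)$ for all $\epsilon>0$. So the factor $e^{i(\sqrt t-\sqrt\tau)z\cdot\xi}$ preserves \eqref{symb} at time $t-\tau$, up to a smaller $c$ and a factor $e^{C|z|^2}$. Integration by parts yields the kernel bounds.
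\end{proof}

\subsection{The functional spaces}
A wave of frequency $2^k\le1$ lives for a time $4^{-k}$ and travels the same distance. Accordingly, we set
$$R_k\triangleq\max(2^{-k},4^{-k}),\qquad I_{k,n}\triangleq[n4^{-k},(n+1)4^{-k}),\quad n\ge0.$$
A \emph{cell of scale $k$} is a set $I_{k,n}\times Q$, where $Q$ is a dyadic cube of side $R_k$. If $l\le k$, each cell of scale $k$ lies in one cell of scale $l$. For a space-time norm $E$, an interval $I$, a dyadic number $R$ and $\theta\in[1,\infty]$, we define
$$\|f\|_{\ell^\theta_RE(I)}\triangleq\bigl\|(\|f\|_{E(I\times Q)})_Q\bigr\|_{\ell^\theta},\qquad \|f\|_{k,\theta,E}\triangleq\sum_{n\ge0}(1+n)\|f\|_{\ell^\theta_{R_k}E(I_{k,n})},$$
where $Q$ runs over the dyadic cubes of side $R$. For functions of $x$ only, we write $\ell^\theta_RL^v$. Three elementary facts will be used constantly.
\begin{itemize}
\item[(F1)] If $R\ge2^{-k}$ and $v\le v'$, then convolution with $K_k$ maps $\ell^\theta_RL^v$ to $\ell^\theta_RL^{v'}$ with norm $O(2^{kd(\frac1v-\frac1{v'})})$. The same holds with a Lebesgue norm in time inserted. To see this, cut $K_k$ along the cubes and use Young's inequality on $\R^d$, then on $\Z^d$.
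\item[(F2)] If $R\le R'$, then $\|f\|_{\ell^\theta_{R'}E}\le(R'/R)^{d(\frac1v-\frac1\theta)_+}\|f\|_{\ell^\theta_RE}$ for $E=L^v$, $L^vL^v(I)$ or $L^\infty L^v(I)$. This is H\"older's inequality for finite sums.
\item[(F3)] Replacing $k$ by $k\pm1$ in $\|\cdot\|_{k,\theta,E}$ gives an equivalent norm.
\end{itemize}

We fix exponents $p,r,s,\gamma,b$ such that
\begin{equation}\label{key}
2\le r\le p\le2r\qquad\hbox{and}\qquad2d\Bigl(\frac12-\frac1r\Bigr)<s+1,
\end{equation}
in one of the following two settings:
\begin{itemize}
\item[(A)] $d\ge2$, $\ 2<\gamma<\infty$, $\ p\le b<\infty$, $\ \frac1\gamma+\frac{d-1}{2b}\le\frac{d-1}4$ and $s=\frac d2-1+\frac1\gamma$;
\item[(B)] $d=2$, $\ \gamma=b=4$ and $s=\frac12$.
\end{itemize}
In both cases $s\le\frac{d-1}2$. Let $\omega_k\triangleq2^{ks}$ if $k\le0$, and $\omega_k\triangleq2^{k(\frac d2-1)}$ if $k\ge0$. On a cell of scale $k$, solutions and sources are measured by
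\begin{align*}
\|f\|_{S_k}&\triangleq\omega_k\|f\|_{L^\infty L^2}+2^{k(\frac db+\frac2\gamma-1)}\|f\|_{L^\gamma L^b},\\
\|h\|_{N_k}&\triangleq\begin{cases}\omega_k\|h\|_{L^2L^2}+2^{kd/b}\|h\|_{L^1L^b}&\hbox{in (A)},\\ \|h\|_{L^2L^2}&\hbox{in (B)}.\end{cases}
\end{align*}
Our solution space $X$ is the Banach space of complex valued $V=\sum_j\ddj V$ such that
$$\|V\|_X\triangleq\sum_{j\in\Z}\|\Pi_jV\|_{j,p,S_j}<\infty.$$

Put $\beta_l\triangleq2^{ld/2}/\omega_l$. Then $\beta_l=2^l$ for $l\ge0$, and $\beta_l\le2^{l/2}$ for $l\le0$. If $g$ has spectrum in $\{|\xi|\le2^{l+2}\}$ and $\|g\|_{l,p,S_l}\le1$, then (F1) gives
\begin{equation}\label{low}
\|g\|_{l,p,L^\infty L^\infty}\lesssim\beta_l,\qquad\|g\|_{l,p,L^\gamma L^\infty}\lesssim2^{l(1-\frac2\gamma)},
\end{equation}
and also $\|g\|_{l,p,L^\infty L^p}\lesssim2^{-ld/p}\beta_l$. By H\"older's inequality in time, it follows that
\begin{equation}\label{embed}
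\sup_x\|Z(\cdot,x)\|_{L^2(\R_+)}+\|V\|_{E_p}\lesssim\|V\|_X.
\end{equation}

\subsection{Results of continuity for the product and composition}
The product of two comparable frequencies loses its spectral gap, but gains summability. To record this, we call \emph{$S$-block of scale $k$} a function $f$ of either of the following types:
\begin{itemize}
\item \emph{annular}: its spectrum lies in $\{2^{k-1}\le|\xi|\le2^{k+2}\}$, and its norm is $\|f\|_{k,p,S_k}$;
\item \emph{full}: its spectrum lies in $\{|\xi|\le2^{k+2}\}$, and its norm is $\|f\|_{k,r,S_k}$.
\end{itemize}
We define $N$-blocks in the same way, with $N_k$. Let $\|f\|_\bS$ (resp.\ $\|f\|_\bN$) be the infimum of the sum of the norms of the blocks, over all decompositions of $f$ into countably many $S$-blocks (resp.\ $N$-blocks). Let $\|f\|_\bM$ be defined like $\|f\|_\bS$, with the weight $w_k$ on blocks of scale $k$. By (F1), these series converge absolutely in $L^\infty_xL^2_t$ (resp.\ $L^\infty_xL^1_t$). Clearly,
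\begin{equation}\label{XSM}
\|a\|_\bM+\|Z\|_\bS\lesssim\|V\|_X.
\end{equation}

\begin{lem}\label{lem:prod}
Let $f$ and $g$ be $S$-blocks of norm $1$ and of scales $k\ge l$, respectively. Then $fg$ is a sum of at most five pieces which are both $S$-blocks and $N$-blocks, of scales between $k-2$ and $k+2$. Moreover:
\begin{enumerate}
\item their norms as $S$-blocks are $O(\beta_l)$;
\item their norms as $N$-blocks are $O(2^{-(k-l)(1-\frac2\gamma)})$ in {\rm(A)}, and $O(1)$ in {\rm(B)};
\item their gradients are $N$-blocks of norm $O(\beta_l)$ in {\rm(A)}, and $O(w_l)$ in {\rm(B)}.
\end{enumerate}
\end{lem}

\begin{proof}
On a cell of scale $k$, H\"older's inequality gives $\|fg\|_{S_k}\le\|f\|_{S_k}\|g\|_{L^\infty L^\infty}$ and
$$\|fg\|_{N_k}\le\|f\|_{S_k}\,2^{-k(1-\frac2\gamma)}\|g\|_{L^\gamma L^\infty}\ \hbox{ in (A)},\qquad\|fg\|_{N_k}\le\|f\|_{S_k}\|g\|_{L^4L^4}\ \hbox{ in (B)}.$$
The factors involving $g$ are controlled by \eqref{low}, or by the definition of $S_l$ in (B).

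If $l\le k-5$, we take their supremum over all cells, so that $fg$ has the summability of $f$. When $f$ is full, $fg$ is a full block of scale $k+1$. When $f$ is annular, $fg=\sum_{|j-k|\le2}\ddj(fg)$ is a sum of annular blocks.

If $l>k-5$, then both factors are $\ell^p$ summable at scale $k$, by (F3) and $r\le p$. As $\ell^{p/2}\subset\ell^r$, the product is a full block of scale $k+1$. This proves (1) and (2).

On a cell of scale $k$ we have $2^k\|h\|_{N_k}\lesssim\|h\|_{S_k}$, in setting (A) for all $k$, and in setting (B) for $k\ge0$. In these cases, (3) follows from (1). In the remaining case it follows from (2).
\end{proof}

\begin{prop}\label{prop:NL}
We have
\begin{equation}\label{bil}
\|fg\|_\bS+\|\nabla(fg)\|_\bN\lesssim\|f\|_\bM\|g\|_\bS,\qquad\|fg\|_\bN\lesssim\|f\|_\bS\|g\|_\bS.
\end{equation}
On a small ball of $X$, the map $\cH$ is a convergent power series with values in $\bN$, and
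$$\|\cH(V)-\cH(V')\|_\bN\lesssim(\|V\|_X+\|V'\|_X)\|V-V'\|_X.$$
\end{prop}

\begin{proof}
Since $\beta_l\le w_l\le w_k$, summing Lemma \ref{lem:prod} gives \eqref{bil}. Next, expand $G$ in \eqref{terms} and write $a^nZ_\alpha=a(a(\cdots(aZ_\alpha)))$. By \eqref{XSM} and \eqref{bil}, the term of degree $n\ge2$ comes from an $n$-linear map $X^n\to\bN$ of norm at most $C^n$.
\end{proof}

\subsection{Global estimates for the linearized system}
Let $\wt\Delta_j\triangleq\dot\Delta_{j-1}+\ddj+\dot\Delta_{j+1}$. With $c$ as in Lemma \ref{lem:point}, set
$$T_j^0(t)\triangleq1_{t\ge0}\,e^{-c4^jt},\qquad T_j^\pm(t)\triangleq1_{t\ge0}\,e^{-c4^jt}e^{\pm it\Lambda}\wt\Delta_j.$$
For $j\in\Z$ and $\tau\in I_{j,n}$, the definitions give
\begin{equation}\label{heat}
\|T_j^0(\cdot-\tau)f\|_{j,p,S_j}\lesssim(1+n)\Bigl(\omega_j\|f\|_{\ell^p_{R_j}L^2}+2^{j(\frac db-1)}\|f\|_{\ell^p_{R_j}L^b}\Bigr).
\end{equation}
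In setting (B) we have $\omega_jR_j^{1/2}=2^{-j/2}$. Hence the first term in \eqref{heat} is bounded by the second and, on each cell of scale $j$,
\begin{equation}\label{SB}
\|f\|_{S_j}\lesssim2^{-j/2}\|f\|_{L^\infty L^4}.
\end{equation}

\begin{lem}\label{lem:wave}
Let $j\le0$, $\tau\in I_{j,n}$ and $\epsilon>0$. In {\rm(A)}, let $v=2$ and $A_{j,2}=\omega_j$. In {\rm(B)}, let $v\in[2,4]$ and
$$A_{j,v}=\bigl(2^{j/8}\bigr)^{\frac4v-1}\bigl(2^{-j(\frac12+\epsilon)}\bigr)^{2-\frac4v}.$$
Then
\begin{gather}
\|T^\pm_j(\cdot-\tau)f\|_{j,p,S_j}\lesssim(1+n)A_{j,v}\|f\|_{\ell^p_{R_j}L^v},\label{W1}\\
\Bigl\|\int_0^\infty|T_j^\pm(\cdot-\tau')h(\tau')|\,d\tau'\Bigr\|_{j,p,S_j}\lesssim A_{j,2}\|h\|_{j,p,L^1L^2}.\label{W2}
\end{gather}
\end{lem}

\begin{proof}
By Minkowski's inequality and Young's inequality for sums, it is enough to prove that, for cubes $Q,Q'$ of side $R_j$, for $n'\ge n$ and for $f$ supported in $Q$,
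\begin{equation}\label{cell}
\|T_j^\pm(\cdot-\tau)f\|_{S_j(I_{j,n'}\times Q')}\lesssim e^{-\frac c2(n'-n)}\Bigl(1+\frac{\dist(Q,Q')}{R_j}\Bigr)^{-d-1}A_{j,v}\|f\|_{L^v}.
\end{equation}
On $I_{j,n'}$ we have $t-\tau\le T\triangleq(n'-n+1)R_j$. The damping factor is $O(e^{-c(n'-n)})$, so it absorbs any power of $n'-n+1$.

Suppose that $\dist(Q,Q')\ge2T$. By \eqref{tail}, the kernel of $e^{\pm i(t-\tau)\Lambda}\wt\Delta_j$ between $Q$ and $Q'$ is $O\bigl(2^{j(d+M)}(\dist(Q,Q')/R_j)^{-M}\bigr)$ for every $M$. All the weights and volumes involved are fixed powers of $2^j$, so \eqref{cell} follows.

Otherwise, the distance factor may be dropped. In (A), \eqref{cell} then follows from Plancherel's theorem and the Strichartz estimate \eqref{Str}. In (B) with $v=2$, the energy term is treated in the same way, as $\omega_j\le2^{j/8}$. Estimate \eqref{Str} for the pair $(8,4)$ bounds the $L^4L^4$ norm by $C4^{-j/8}2^{3j/8}\|f\|_{L^2}=C2^{j/8}\|f\|_{L^2}$. For $v=4$, we use \eqref{LS} and $\omega_j\|f\|_{L^2}\le2^{-j/2}\|f\|_{L^4}$. The other values of $v$ follow by interpolation.
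\end{proof}

\begin{lem}\label{lem:data}
Assume \eqref{qsigma} and, in setting {\rm(A)}, that $s\ge\sigma+d-2d/q$. Then
$$\|U_z(\cdot,0)(a_0,m_0)\|_X\le Ce^{C|z|^2}\cX_0.$$
\end{lem}

\begin{proof}
Let $f=\Pi_j(a_0,m_0)$. We use Lemma \ref{lem:point}, then \eqref{heat} for $K_j*|f|$ and \eqref{W1} for $f$. If $j>0$, then (F1) and H\"older's inequality give the bound
$$2^{j(\frac d2-1)}\|f\|_{\ell^p_{R_j}L^2}\le2^{j(\frac dp-1)}\|f\|_{L^p}.$$
If $j\le0$, we need the bound $2^{j\sigma}\|f\|_{L^q}$. In (A), since $q\le p\le b$, it follows from
$$\omega_j\|f\|_{\ell^p_{R_j}L^2}\le2^{j(s-d+\frac{2d}q)}\|f\|_{L^q},\qquad2^{j(\frac db-1)}\|K_j*|f|\|_{\ell^p_{R_j}L^b}\lesssim2^{j(\frac dq-1)}\|f\|_{L^q}.$$
In (B) with $q<4$, the second inequality still holds, and $A_{j,q}\le2^{j(\frac2q-1)}$ for small $\epsilon$. In (B) with $q\ge4$, both parts are controlled by $A_{j,4}\|f\|_{\ell^p_{R_j}L^4}\le2^{j(\frac4q-\frac32-\epsilon)}\|f\|_{L^q}$, and $\sigma<\frac4q-\frac32$.
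\end{proof}

The next lemma is the only place where the second condition in \eqref{key} is used.

\begin{lem}\label{lem:duh}
There is $\delta>0$ such that, for every $N$-block $h$ of scale $k$ and norm $1$,
$$\|\Pi_j\cD_zh\|_{j,p,S_j}\le Ce^{C|z|^2}2^{-\delta|k-j|},\qquad j\in\Z.$$
In particular, $\|\cD_zh\|_X\le Ce^{C|z|^2}\|h\|_\bN$ for all $h\in\bN$.
\end{lem}

\begin{proof}
We omit the factors $e^{C|z|^2}$. The left-hand side vanishes if $j>k+2$, and also if $j<k-2$ when $h$ is annular. We make no further use of the spectrum of $h$. By (F3), it suffices to treat $j\le k$ with the exponent $r$, and $j=k$ with the exponent $p$. We write the first case. The second is the same computation, with all ratios of scales equal to one.

We may suppose that $h$ is supported in a single interval $I=I_{k,n}$, with endpoints $\tau_0<\tau_1$. Since $I\subset I_{j,n_1}$ with $n_1\le n$, the time weights can be ignored, and we normalize $\|h\|_{\ell^r_{R_k}N_k(I)}=1$. Let $H\triangleq\int_I|h|\,d\tau$ and $Y\triangleq\Pi_j\cD_zh$. As $|I|\le4^{-j}$, Lemma \ref{lem:point} gives
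\begin{equation}\label{Y}
|Y(t)|\lesssim2^jK_j*\Bigl(T_j^0(t-\tau_0)H+1_{j\le0}\sum_\pm\int_I|T_j^\pm(t-\tau)\ddj h(\tau)|\,d\tau\Bigr).
\end{equation}
For $R\ge R_k$, Cauchy-Schwarz in time and (F2) yield
\begin{equation}\label{coarse}
\|H\|_{\ell^r_RL^2}\le\|h\|_{\ell^r_RL^1L^2(I)}\le2^{-k}(R/R_k)^{d(\frac12-\frac1r)}\|h\|_{\ell^r_{R_k}L^2L^2(I)}.
\end{equation}

\subsubsection*{Setting {\rm(A)}}
By \eqref{heat}, \eqref{W2} and (F1),
$$\|Y\|_{j,p,S_j}\lesssim2^j\omega_j\|h\|_{\ell^r_{R_j}L^1L^2(I)}+2^{jd/b}\|H\|_{\ell^p_{R_j}L^b}.$$
Since $r\le p\le b$, (F2) bounds the last term by $2^{(j-k)d/b}$. By \eqref{coarse}, the first term is at most $\pi_j/\pi_k$, where
$$\pi_k\triangleq2^k\omega_kR_k^{d(\frac12-\frac1r)}=\begin{cases}2^{kd/r}&\hbox{if }k\ge0,\\2^{k(s+1-2d(\frac12-\frac1r))}&\hbox{if }k\le0.\end{cases}$$
Both exponents are positive by \eqref{key}, which settles this case.

\subsubsection*{Setting {\rm(B)}}
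Now \eqref{key} says that $r<8$, so $\delta_0\triangleq\min(\frac2r,\frac4r-\frac12)$ is positive. Let $R\triangleq2^{k-j}R_k$. Then $\max(|I|,2^{-j})\le R\le R_j\le2^{k-j}R$. Using (F2), (F1) and \eqref{coarse} in turn, we get
\begin{equation}\label{chain}
2^{j/2}\|K_j*H\|_{\ell^r_{R_j}L^4}\lesssim2^j2^{(k-j)(\frac12-\frac2r)_+}\|h\|_{\ell^r_RL^1L^2(I)}\le2^{-\delta_0(k-j)}.
\end{equation}
By \eqref{heat}, this controls the heat part of \eqref{Y}, and we are done if $j>0$.

If $j\le0$ and $k-j\le|j|/8$, then \eqref{W2} and \eqref{coarse} bound the wave part by
$$2^{j/8}\,2^{j-k}\,4^{(k-j)(1-\frac2r)}\le2^{j/8}2^{(k-j)/2}\le2^{-(k-j)/2}.$$

Suppose finally that $j\le0$ and $k-j>|j|/8$. Because $R\ge\max(|I|,2^{-j})$, Plancherel's theorem and \eqref{tail} show that, for $t,\tau\in\bar I$ and cubes $Q,Q'$ of side $R$, the operator $T_j^\pm(t-\tau)$ maps $L^2(Q)$ to $L^2(Q')$ with norm $O((1+\dist(Q,Q')/R)^{-3})$. Hence the bracket in \eqref{Y} is bounded in $\ell^r_RL^\infty L^2(I)$ by $C\|h\|_{\ell^r_RL^1L^2(I)}$. Repeating \eqref{chain} gives
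$$2^{-j/2}\|Y\|_{\ell^r_{R_j}L^\infty L^4(I)}\lesssim2^{-\delta_0(k-j)}.$$
By \eqref{SB}, this controls $Y$ on $I$. For $t\ge\tau_1$, we have $\cD_zh(t)=U_z(t,\tau_1)\cD_zh(\tau_1)$. So Lemma \ref{lem:point}, \eqref{heat} and \eqref{W1} bound the rest of $Y$ by
$$A_{j,4}\|Y(\tau_1)\|_{\ell^p_{R_j}L^4}\lesssim2^{\epsilon|j|}2^{-\delta_0(k-j)}\le2^{-(\delta_0-8\epsilon)(k-j)}.$$
It remains to take $\epsilon=\delta_0/16$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
Take $r=\max(2,p/2)$. The assumption $p<p_*$ ensures that
$$2d\Bigl(\frac12-\frac1r\Bigr)<\frac{d+1}2\cdotp$$
If $d=2$, we use setting (B), and \eqref{key} holds. If $d\ge3$, we use setting (A) with $\gamma$ close to $2$, and then $b$ large. As $s$ is close to $\frac{d-1}2$, both \eqref{key} and the condition of Lemma \ref{lem:data} hold.

\subsubsection*{Step 1: Existence}
We may suppose that $\cX_0>0$. Let $V_0=(a_0,m_0)$ and $\Theta\triangleq c_1\sqrt{\log(1/\cX_0)}$. For $|z|<\Theta$, consider the equation
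\begin{equation}\label{fix}
V^z=U_z(\cdot,0)V_0+\cD_z\cH(V^z).
\end{equation}
If $c_1$ is small, then the constants in Lemmas \ref{lem:data} and \ref{lem:duh} are at most $A\triangleq C\cX_0^{-1/4}$. If $\eta$ is small, then so is $A^2\cX_0$, and $\Theta>2d$. By Proposition \ref{prop:NL}, the right-hand side of \eqref{fix} is a contraction on the ball of radius $2A\cX_0$ of $X$, uniformly in $z$. Inserting the fixed point in \eqref{fix} gives
\begin{equation}\label{Vz}
\|V^z\|_X\lesssim\cX_0\qquad\hbox{for }|z|\le d.
\end{equation}
The dyadic blocks of $V^z$ are continuous in time with values in $L^p$, by \eqref{fix} and dominated convergence. So $V\triangleq V^0$ is a real solution of \eqref{sys} in $E_p$, and \eqref{embed} gives \eqref{L2bound} and the first half of \eqref{Gevrey}. In particular, $\|a\|_{L^\infty}$ is small, and $u=m/(1+a)$ is well defined.

\subsubsection*{Step 2: Analyticity}
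The kernels of $\ddj U_z(t,\tau)$ are entire in $z$, and our bounds are locally uniform in $z$. By Cauchy's formula, $U_z(\cdot,0)V_0$ and $\cD_z$ are thus holomorphic in norm. Hence the Picard iterates of \eqref{fix}, and their limit $V^z$, are holomorphic in $z$ with values in $X$.

For real $z$, each iterate is obtained from the one with $z=0$ by the change $x\mapsto x+\sqrt t\,z$, because $\cH$ commutes with translations. By analytic continuation,
$$\ddj V^z(t)=e^{i\sqrt tz\cdot D}\ddj V(t)\qquad\hbox{for }|z|<\Theta.$$
Together with \eqref{expdecay}, this shows that the series $\sum_j\ddj V(t,x+i\sqrt t\,y)$ converges uniformly for $x\in\R^d$ and $|y|<\Theta-1$. This is the required extension. Next,
$$e^{\sqrt t\Lambda_1}=\prod_{i=1}^d\bigl(e^{\sqrt tD_i}+e^{-\sqrt tD_i}-e^{-\sqrt t|D_i|}\bigr),$$
and $e^{-\sqrt t|D_i|}$ is a convolution with a probability measure. So $e^{\sqrt t\Lambda_1}V$ is a sum of $3^d$ terms, each being the image of some $V^z$ with $|z|\le\sqrt d$ under such a convolution. Now \eqref{Gevrey} follows from \eqref{Vz} and \eqref{embed}.

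\subsubsection*{Step 3: Uniqueness}
This step is valid for all $p\in[2,\infty)$, provided one of the two solutions has $a$ small in $L^\infty(\mathcal B)$, where $\mathcal B\triangleq\dot B^{d/p}_{p,1}$. Let $V'\in E_p$ be a solution that agrees with $V$ at time $t_0$. For $J=[t_0,t_0+T]$ with $T\le1$, set
$$\|V\|_J\triangleq\|a\|_{\wt L^\infty(J;\mathcal B)}+\|Z\|_{\wt L^2(J;\mathcal B)}.$$
For $j\le0$ and $t\le1$, the kernel of $e^{\pm it\Lambda}\wt\Delta_j$ is bounded in $L^1$. So Lemma \ref{lem:point} gives $\|\Pi_jU(t)V\|_{L^p}\lesssim e^{-c4^jt}\|\Pi_jV\|_{L^p}$ for all $j$ and $t\le1$. By Young's inequality in time, the response on $J$ to a source $\div(h_1+\partial_ih_2)$ has norm at most $C(\|h_1\|_{L^1(J;\mathcal B)}+\|h_2\|_{\wt L^2(J;\mathcal B)})$. Therefore \eqref{terms} and \eqref{alg} give
$$\|V-V'\|_J\lesssim(\|V\|_J+\|V'\|_J)\|V-V'\|_J$$
as soon as $\|V\|_J$ and $\|V'\|_J$ are small. Both tend to $\|a(t_0)\|_{\mathcal B}$ as $T\to0$. Hence $V=V'$ on $J$ for small $T$, and then on $\R_+$ by continuity. \qed

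\subsection{Time-decay, and data given by the velocity}

\begin{cor}
For all $n\ge0$ and $t>0$, the solution of Theorem \ref{thm:main} satisfies
$$\|(a,m)(t)\|^\ell_{\dot B^{\frac dp-\frac12+n}_{p,1}}\le C_n\cX_0\,t^{-\frac n2},\qquad\|(\nabla a,m)(t)\|^h_{\dot B^{\frac dp-1+n}_{p,1}}\le C_n\cX_0\,t^{-\frac n2}e^{-c\sqrt t}.$$
\end{cor}

\begin{proof}
Apply \eqref{expdecay} with $y=\sqrt t$, then \eqref{Vz} and \eqref{embed}.
\end{proof}

\begin{cor}\label{cor:u}
Let $2\le p<\min(2d,\frac{8d}{d+1})$. If the quantity $\cX_{p,0}$ of \eqref{Xp0} is small, then the conclusions of Theorem \ref{thm:main} hold with $\cX_{p,0}$ in place of $\cX_0$.
\end{cor}

\begin{proof}
The data enter the proof only through the linear Lemma \ref{lem:data}. So they may be a finite sum of pieces with different pairs $(q,\sigma)$. We have to consider $m_0-u_0=a_0u_0$.

Since $p<2d$, this product is $O(\cX_{p,0}^2)$ in $\dot B^{d/p-1}_{p,1}$. That takes care of the blocks $j\ge-10$, with $q=p$. For $j<-10$, we have $\ddj(a_0u_0)=\ddj(a_0^\ell u_0^\ell)+\ddj g$, where $g$ is the sum of the terms $\dot\Delta_ka_0\,\dot\Delta_{k'}u_0$ with $|k-k'|\le2$ and $\max(k,k')>0$. The function $a_0^\ell u_0^\ell$ is $O(\cX_{p,0}^2)$ in $\dot B^{d/2-1}_{2,1}$, and $g$ is $O(\cX_{p,0}^2)$ in $L^{p/2}$ because $p<2d$. If $p<4$, then Bernstein's inequality puts the low frequencies of $g$ in $\dot B^{d/2-1}_{2,1}$. If $p\ge4$, they lie in $\dot B^\sigma_{p/2,1}$ for all $\sigma>0$. By our assumption on $p$, the pair $(p/2,\sigma)$ satisfies \eqref{qsigma} for small $\sigma>0$.
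\end{proof}

\section{The $L^p$ framework for $p\ge p_*$}\label{sec:neg}

We now prove Theorem \ref{thm:sharp}. By Bernstein's inequality and Step 3 above, it is enough to treat $p=p_*$. We first compute the sound emitted by a suitable shear flow. Then we control the remainder at each scale, using the estimates of Section \ref{sec:pos}. All constants are independent of the large integer $N$.

\subsection{The data and the emitted wave}
Let $\chi$ be the cut-off function of the appendix, and set
$$\Phi_0(x)\triangleq\jp x^{-\frac{d-1}8}\bigl(2+\cos\jp x^{1/2}\bigr)^{1/2}\chi(4^{-N}x),\qquad\Phi\triangleq\chi(D)\Phi_0,\qquad F\triangleq\Phi^2.$$
These are real radial Schwartz functions, and
\begin{equation}\label{Fbounds}
|\partial^\alpha(\Phi_0,\Phi)|\lesssim\jp x^{-\frac{d-1}8-\frac{|\alpha|}2},\qquad|\partial^\alpha F|\lesssim\jp x^{-\frac{d-1}4-\frac{|\alpha|}2}.
\end{equation}
Writing $\Phi_0-\Phi=(1-\chi(D))\Delta^{-n}\Delta^n\Phi_0$ shows that $\Phi-\Phi_0=O(\jp x^{-M})$ for every $M$. We take $a_0=0$ and
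$$m_0=u_0^N\triangleq\frac\eps8\,(\partial_2,-\partial_1,0,\dots,0)\bigl(\Phi(x)\sin8x_2\bigr),\qquad\eps\triangleq N^{-1/5}.$$
This field is divergence free and has the required spectrum. As $\|\Phi_0\|_{L^{p_*}}\lesssim N^{1/p_*}$ and $p_*>8$,
$$\|m_0\|_{L^{p_*}}\lesssim\eps_1\triangleq\eps N^{1/p_*}\to0.$$

The free solution is $V_1=(0,m_1)$ with $m_1=e^{\bar\mu t\Delta}m_0$. Since $|m_1|\lesssim\eps e^{-ct}K_0*|\Phi_0|$, we have
\begin{equation}\label{m1}
\|m_1\|_{3,p_*,L^\infty L^\infty}\lesssim\eps_1.
\end{equation}
Expanding the symbols to first order at $\pm8e_2$ and using \eqref{Fbounds}, we find
$$m_1=\eps e^{-64\bar\mu t}\Phi\cos(8x_2)\,e_1+O\bigl(\eps e^{-ct}\jp x^{-\frac{d-1}8-\frac12}\bigr).$$
Thus, with $\varsigma\triangleq128\bar\mu$,
$$m_1\otimes m_1=\tfrac12\eps^2e^{-\varsigma t}F\,(1+\cos16x_2)\,e_1\otimes e_1+O\bigl(\eps^2e^{-ct}\jp x^{-\frac{d+1}4}\bigr).$$
The divergence of $F\cos(16x_2)\,e_1\otimes e_1$ is $g\triangleq\partial_1F\cos(16x_2)\,e_1$. Its spectrum lies in a fixed annulus, so $g=\div\nabla\Delta^{-1}g$ with $\nabla\Delta^{-1}g=O(\jp x^{-\frac{d+1}4})$. As $\jp x^{-\frac{d+1}4}\in L^4$, we arrive at
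\begin{equation}\label{source}
-\div(m_1\otimes m_1)=-\tfrac12\eps^2e^{-\varsigma t}\partial_1F\,e_1+\div h_0,\qquad\|h_0\|_{3,4,L^\infty L^\infty}\lesssim\eps^2,
\end{equation}
where $h_0$ has spectrum in $\{|\xi|\le32\}$. The emitted wave is
$$V_2=(a_2,m_2)\triangleq-\frac{\eps^2}2\int_0^te^{-\varsigma\tau}U(t-\tau)(0,\partial_1F\,e_1)\,d\tau.$$

To study it, we use that a radial multiplier acts on a radial function $f$ by
\begin{equation}\label{radial}
\psi(\Lambda)f(x)=(2\pi)^{-d}\int_0^\infty\!\!\int_0^\infty\psi(\nu)J(\nu|x|)J(\nu\rho)f(\rho)\,(\nu\rho)^{d-1}\,d\nu\,d\rho,
\end{equation}
where $J(\rho)=\int_{\mathbb S^{d-1}}e^{i\rho\omega_1}d\omega$. Recall that $J(\rho)=\sum_\pm e^{\pm i\rho}J_\pm(\rho)$, with $J_-=\overline{J_+}$ and $|J_\pm^{(n)}(\rho)|\le C_n\jp\rho^{-\frac{d-1}2-n}$, and that $\rho^{\frac{d-1}2}J_+(\rho)$ has a nonzero limit at infinity.

\begin{lem}\label{lem:upper}
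We have $\ddj V_2=0$ for $j>1$. For $j\le1$, we have $|\ddj V_2|\lesssim\eps^2\Gamma_j$, where
$$\Gamma_j(t,x)\triangleq2^je^{-c4^jt}\jp{2^jx}^{-\frac{d-1}2}\jp{4^jx}^{-d}.$$
\end{lem}

\begin{proof}
The first claim holds because $F$ has spectrum in $\{|\xi|\le8/3\}$. For $\psi\in C^\infty_c(0,\infty)$, integration by parts in $\nu$ in \eqref{radial} gives
$$|e^{\pm it\Lambda}\psi(2^{-j}\Lambda)f(x)|\lesssim\jp{2^jx}^{-\frac{d-1}2}\sum_{\pm,\pm}\int_0^\infty2^j\jp{2^j(t\pm|x|\pm\rho)}^{-M}(2^j\rho)^{\frac{d-1}2}|f(\rho)|\,d\rho.$$
Now $\ddj F$ is a sum of two terms $\psi(2^{-j}\Lambda)f$, with
$$f=\chi(4^jx)F\qquad\hbox{and}\qquad f=4^{-jn}\Delta^n\bigl((1-\chi(4^jx))F\bigr).$$
For $n=2d$, \eqref{Fbounds} gives $(2^j\rho)^{\frac{d-1}2}|f(\rho)|\lesssim\jp{4^j\rho}^{-d}$ in both cases. Hence, for $t\ge0$,
$$|e^{\pm it\Lambda}\ddj F(x)|\lesssim\jp{2^jx}^{-\frac{d-1}2}\jp{4^j(|x|-t)}^{-d}\lesssim\jp{4^jt}^d\jp{2^jx}^{-\frac{d-1}2}\jp{4^jx}^{-d}.$$
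Convolution with $K_j$ preserves this bound. We conclude by Lemma \ref{lem:point} and integration in $\tau$.
\end{proof}

\begin{lem}\label{lem:lower}
There are $c,T_0>0$ such that $\|a_2(\cdot,0)\|_{L^2(T,2T)}\ge c\eps^2$ whenever $T_0\le T\le4^{N-2}$.
\end{lem}

\begin{proof}
The function $a_2$ has zero Cauchy data and solves
$$\partial_t^2a_2-\Delta\partial_ta_2-\Delta a_2+\bar\kappa\Delta^2a_2=\tfrac12\eps^2e^{-\varsigma t}\partial_1^2F.$$
For small $\delta>0$, let $\phi(\zeta)\triangleq\chi(\delta\zeta)-\chi(\zeta/\delta)$. By Lemma \ref{lem:upper}, the function $(1-\phi(\sqrt t\Lambda))a_2(t)$ is bounded by $C\delta\eps^2t^{-1/2}$, with $C$ independent of $\delta$. Since $F$ is radial, $\xi_1^2$ may be replaced by $|\xi|^2/d$ when evaluating at $x=0$. So, for large $t$, we have $\phi(\sqrt t\Lambda)a_2(t,0)=-\frac{\eps^2}{2d}\psi_t(\Lambda)F(0)$ with
$$\psi_t(\nu)=\phi(\sqrt t\nu)\,\nu^2\int_0^te^{-\varsigma\tau}e^{-(t-\tau)\nu^2/2}\,\frac{\sin((t-\tau)\Omega(\nu))}{\Omega(\nu)}\,d\tau.$$
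By \eqref{Omega}, $\sqrt t\,\psi_t(\zeta/\sqrt t)=\sum_\pm e^{\pm i\zeta\sqrt t}B_t^\pm(\zeta)$, where
$$B^\pm_t(\zeta)\to\pm\frac1{2i\varsigma}\,\zeta e^{-\zeta^2/2}\phi(\zeta)\quad\hbox{in }C_c^\infty(0,\infty)\hbox{ as }t\to\infty.$$
Put $\nu=\zeta/\sqrt t$ and $\rho=t+y\sqrt t$ in \eqref{radial}. Up to a nonzero constant, $\sqrt t\,\psi_t(\Lambda)F(0)$ is the sum over the signs $\iota,\iota'$ of
$$\int_{-\sqrt t}^\infty\biggl(\int_0^\infty e^{i\zeta(\iota\sqrt t+\iota'(\sqrt t+y))}B_t^\iota(\zeta)\,J_{\iota'}\bigl(\zeta(\sqrt t+y)\bigr)(\sqrt t+y)^{\frac{d-1}2}\zeta^{d-1}d\zeta\biggr)F_t(y)\,dy,$$
where $F_t(y)\triangleq(\sqrt t+y)^{\frac{d-1}2}F(t+y\sqrt t)$. We have $|F_t(y)|\lesssim\jp y^{\frac{d-1}4}$. For fixed $y$,
$$F_t(y)=2+\cos(\sqrt t+y/2)+o(1)\qquad\hbox{as }t\to\infty,$$
uniformly in $N$ as long as $t\le4^{N-1}$.

If $\iota=\iota'$, the inner integral is $O(\jp{2\sqrt t+y}^{-M})$, and the term tends to $0$. If $\iota=-\iota'$, the inner integral is $O(\jp y^{-M})$. It converges to a nonzero multiple of
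$$\int_0^\infty e^{-i\iota\zeta y}\zeta^{\frac{d+1}2}e^{-\zeta^2/2}\phi(\zeta)\,d\zeta,$$
and the two limits are complex conjugate. We use dominated convergence and Fourier inversion in $y$. Since $\phi$ vanishes near $0$ and $\phi(1/2)=1$, we obtain
$$\sqrt t\,a_2(t,0)=\eps^2\bigl(A\cos(\sqrt t+\vartheta)+O(\delta)+o(1)\bigr),$$
where $A\ne0$ and $\vartheta$ do not depend on $\delta$. It remains to fix $\delta$ small, and then $T_0$ large.
\end{proof}

\subsection{More product estimates}
From now on, we use the spaces of Section \ref{sec:pos} in setting (A), with
$$p=\frac{8d}{d+1},\qquad r=4,\qquad\gamma=b=8,\qquad s=\frac d2-\frac78\cdotp$$
These values are allowed for all $d\ge2$. We have $\beta_l=2^{7l/8}$ for $l\le0$, and
\begin{equation}\label{exps}
\frac1p+\frac1{p_*}=\frac1r,\qquad d\Bigl(\frac1p-\frac1{p_*}\Bigr)=\frac14\cdotp
\end{equation}
The wave $V_2$ has size $\eps^2$ on about $N$ scales, so we cannot sum over the low frequencies. We define $X^*$, $\bS^*$, $\bM^*$ and $\bN^*$ by replacing the sum $\sum_kx_k$ over the scales with
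$$\sup_{k\le0}x_k+\sum_{k>0}x_k,$$
where $x_k$ is the total contribution of scale $k$. The low frequency series still converge on bounded time intervals, since $\sum_{k\le0}\beta_k<\infty$. By Lemma \ref{lem:duh}, $\cD_0$ maps $\bN^*$ to $X^*$. As $s<\frac{d-1}2$, we also have $\|V\|_{E_p}\lesssim\|V\|_{X^*}$. Finally, \eqref{low} and the weight $1+n$ give
$$\|\Pi_jV(\cdot,0)\|_{L^2(T,2T)}\lesssim\min\bigl((4^jT)^{3/8},(4^jT)^{-1}\bigr)\|\Pi_jV\|_{j,p,S_j},$$
whence
\begin{equation}\label{window}
\sup_{T>0}\|V(\cdot,0)\|_{L^2(T,2T)}\lesssim\|V\|_{X^*}.
\end{equation}

\begin{lem}\label{lem:more}
The estimates \eqref{bil} hold for the starred norms. They remain true if one or both factors are components of $(a_2,\nabla a_2,m_2)$, whose norms are replaced by $\eps^2$. They also remain true if exactly one factor is a component of $m_1$, whose $\bS^*$ norm is replaced by $\eps_1$.
\end{lem}

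\begin{proof}
The first claim follows from Lemma \ref{lem:prod}. Indeed, $\beta_l$ is summable over $l\le0$, and the bound in (2) decays exponentially in $k-l$.

By Lemma \ref{lem:upper}, the components of $\eps^{-2}(a_2,\nabla a_2,m_2)$ are sums over $k\le1$ of functions that are $O(\Gamma_k)$ and have spectrum in $\{|\xi|\le2^{k+2}\}$. We call them \emph{focusing blocks}. They satisfy \eqref{low}, which is all that the proof of Lemma \ref{lem:prod} requires of the factor of lower scale.

So let $f$ be a focusing block of scale $k$. Let $g$ be an $S$-block of norm one, or a focusing block, of scale $l\le k$. We regard $fg$ as a full block of scale $k+1$, the summability coming from $\Gamma_k$. The $L^8L^8$ part of $\|f\|_{k,4,S_k}$ is $O(1)$, and its energy part is $O(2^{k(s-\frac{d-1}2)})=O(2^{-3k/8})$. Hence (1) and (3) of Lemma \ref{lem:prod} hold with the summable bound $2^{-3k/8}\beta_l\lesssim2^{l/2}$, and the $L^1L^8$ part of (2) is unchanged.

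For the $L^2L^2$ part of (2), define $b_1$ and $b_2$ by $\frac d{b_2}=\frac9{16}$ and $\frac1{b_1}+\frac1{b_2}=\frac12$. Since $\frac d{b_1}<\frac{d-1}2$, we have $\|f\|_{k,4,L^2L^{b_1}}\lesssim2^{-kd/b_1}$. On each cell of scale $l$, we have $\|g\|_{L^\infty L^{b_2}}\lesssim2^{5l/16}$. This follows from (F1) if $g$ is an $S$-block, and from $\|\Gamma_l(t)\|_{L^{b_2}}\lesssim2^{3l/8}$ otherwise. Therefore
$$\omega_k\|fg\|_{k,4,L^2L^2}\lesssim2^{-5(k-l)/16},$$
which proves the second claim.

Lastly, $m_1$ has the spectrum of an annular block of scale $3$, and satisfies \eqref{m1}. Let $g$ be an $S$-block of norm one, or a focusing block, of any scale $l$. If $l\ge8$, the proof of Lemma \ref{lem:prod} only involves a supremum of $m_1$ over the cells. If $-1\le l\le7$, then $m_1g$ is a full block of norm $O(\eps_1)$, by the first identity in \eqref{exps}. If $l\le-2$, we apply H\"older's inequality to $m_1$ in each cube of side $R_l$. The second identity in \eqref{exps} gives
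$$\|m_1g\|_{3,p,L^\infty L^\infty}\lesssim\eps_1R_l^{1/4}\|g\|_{l,p,L^\infty L^\infty}\lesssim\eps_12^{3l/8}.$$
In this case $m_1g$ is a sum of five annular blocks of scales between $1$ and $5$, and the bound is summable in $l$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:sharp}}
Let $W_0\triangleq\cD_0h_0$. By \eqref{source} and Lemma \ref{lem:duh},
$$\cD_0\cH(V_1)=V_2+W_0\qquad\hbox{and}\qquad\|W_0\|_X\lesssim\eps^2.$$
Thus $V=V_1+V_2+W$ solves \eqref{sys} with data $(0,m_0)$ as soon as
\begin{equation}\label{fixW}
W=W_0+\cD_0\bigl(\cH(V_1+V_2+W)-\cH(V_1)\bigr).
\end{equation}
We expand the bracket as in Proposition \ref{prop:NL}. Since $V_1$ has no density component, two factors $m_1$ are multiplied directly only in $\cH(V_1)$, which has been subtracted. So Lemma \ref{lem:more} applies to every product. On a ball of radius $C\eps^2$ of $X^*$, the last term in \eqref{fixW} is $O(\eps_1\eps^2)$, and its Lipschitz constant is $O(\eps_1)$. For large $N$, there is therefore a real solution with
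$$\|W-W_0\|_{X^*}\lesssim\eps_1\eps^2.$$
By \eqref{m1} and Lemma \ref{lem:upper}, we have $\|V\|_{E_{p_*}}\lesssim\eps_1$. So $V$ is the unique solution in $E_{p_*}$.

By Lemma \ref{lem:lower} and \eqref{window}, the density component of $V_2+W-W_0$ at $x=0$ has norm at least $c\eps^2/2$ in $L^2(T,2T)$, for $T_0\le T\le4^{N-2}$ and $N$ large. There are at least $N$ disjoint intervals of this form. On the other hand, $\|W_0(\cdot,0)\|_{L^2(\R_+)}\lesssim\eps^2$ by \eqref{embed}. Hence
$$\|a^N(\cdot,0)\|_{L^2(\R_+)}\ge\frac c2\,\eps^2\sqrt N-C\eps^2\gtrsim N^{1/10}.$$
This completes the proof. \qed

\appendix
\section{Besov spaces and wave estimates}

Fix a smooth radial function $\chi$, equal to $1$ for $|\xi|\le3/4$ and to $0$ for $|\xi|\ge4/3$, and set $\ddj\triangleq\chi(2^{-j-1}D)-\chi(2^{-j}D)$. Data and solutions are understood to satisfy $f=\sum_j\ddj f$. We write $f^\ell\triangleq\sum_{j\le0}\ddj f$ and
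$$\|f\|_{\dot B^\sigma_{p,1}}\triangleq\sum_j2^{j\sigma}\|\ddj f\|_{L^p},\qquad\|f\|_{\wt L^\theta(J;\dot B^\sigma_{p,1})}\triangleq\sum_j2^{j\sigma}\|\ddj f\|_{L^\theta(J;L^p)}.$$
The interval $J$ is omitted when it is $\R_+$. The superscripts $\ell$ and $h$ restrict these sums to $j\le0$ and $j>0$. A higher threshold, as in \cite{CDX}, only strengthens hypothesis \eqref{Xp0}.

We use two classical product laws \cite[Chap.~2]{BCD}. If $2\le p<2d$, the product maps $\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1}$ to $\dot B^{d/p-1}_{p,1}$. If $p<\infty$ and $\frac1\theta=\frac1{\theta_1}+\frac1{\theta_2}$, then
\begin{equation}\label{alg}
\|fg\|_{\wt L^\theta(J;\dot B^{d/p}_{p,1})}\lesssim\|f\|_{\wt L^{\theta_1}(J;\dot B^{d/p}_{p,1})}\|g\|_{\wt L^{\theta_2}(J;\dot B^{d/p}_{p,1})}.
\end{equation}

For $y\ge0$, we have
\begin{equation}\label{expdecay}
\|\ddj f\|_{L^p}\lesssim e^{-cy2^j}\max_{i,\pm}\|e^{\pm yD_i}\ddj f\|_{L^p}.
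\end{equation}
Indeed, take a smooth partition of unity $(\varphi_{i,\pm})$ of the annulus $\{\frac34\le|\xi|\le\frac83\}$, with $\pm\xi_i\ge2c$ on the support of $\varphi_{i,\pm}$. The kernel of $\varphi_{i,\pm}(2^{-j}D)e^{\mp yD_i}$ is then $O(e^{-cy2^j})$ in $L^1$.

We finally list three facts on the wave group. By nonstationary phase, the kernel $k_j(t,x)$ of $e^{\pm it\Lambda}\wt\Delta_j$ satisfies, for every $M$,
\begin{equation}\label{tail}
|k_j(t,x)|\le C_M2^{jd}\jp{2^jx}^{-M}\qquad\hbox{if }|x|\ge2|t|.
\end{equation}
The Strichartz estimates \cite{KT} state that, if $2<\gamma<\infty$, $2\le b<\infty$ and $\frac1\gamma+\frac{d-1}{2b}\le\frac{d-1}4$, then
\begin{equation}\label{Str}
\|e^{\pm it\Lambda}\wt\Delta_jf\|_{L^\gamma(\R;L^b)}\lesssim2^{j(\frac d2-\frac db-\frac1\gamma)}\|f\|_{L^2}.
\end{equation}
For $d=2$, the local smoothing theorem of Guth, Wang and Zhang \cite{GWZ} states that
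$$\|e^{\pm it\Lambda}f\|_{L^4([1,2]\times\R^2)}\le C_\epsilon\|(1-\Delta)^{\epsilon/2}f\|_{L^4}\qquad\hbox{for all }\epsilon>0.$$
We rescale it and sum over dyadic time intervals, using the uniform $L^1$ bound on $k_j(t)$ for $t\le2^{-j}$. This gives
\begin{equation}\label{LS}
\|e^{\pm it\Lambda}\wt\Delta_jf\|_{L^4([0,T]\times\R^2)}\le C_\epsilon T^{1/4}(2^jT)^\epsilon\|f\|_{L^4}\qquad\hbox{for }T\ge2^{-j}.
\end{equation}

\end{document}
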